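# Onset of the Luther-Emery Phase in the Dilute One Dimensional *t-J* Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the instability of the Luttinger liquid in the one dimensional *t-J* model analytically and in the thermodynamic limit, by expanding in the density $n$ about the supersymmetric point. The spin gap opens at $J_c/t=2+\pi^2n^2/4+\pi^2(28-\pi^2)n^4/64+\cdots$, with no cubic term. A gapless liquid with dominant pairing survives at all small densities, but only in a window of width $\pi^2n^3t/4$. We obtain the gap above $J_c$ with no undetermined constants. We also prove that an electron binds to a singlet pair for every $J>2t$, so the spin gap of the dilute pair gas is smaller than the pair binding energy.

---

The *t-J* model is the simplest description of a doped antiferromagnetic insulator [1]. In one dimension it develops a spin gap at low electron density. The gap opens so slowly that numerical studies have long disagreed about where it does so. In this paper we settle the question at low density by an expansion in which the constraint of no double occupancy is kept exactly.

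With that constraint understood, the Hamiltonian is

$$
H=-t\sum_{i\sigma}\left(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.}\right)+J\sum_i\left({\bf S}_i\cdot{\bf S}_{i+1}-\tfrac14 n_in_{i+1}\right). \tag{1}
$$

At the supersymmetric point $J=2t$ it is solved by the Bethe ansatz, and the ground state is a Luttinger liquid with charge exponent $K_\rho<1$ [2,3]. For $J>2t$ two electrons form a singlet pair with binding energy $E_B=(J-2t)^2/J$ [4].

Hellberg and Mele [5] found numerically that a Luther-Emery liquid [6] lies between the Luttinger liquid and phase separation. They placed its onset at $J\approx2.3t$ for $n=1/6$. Chen and Lee [7] reached similar conclusions variationally. Nakamura, Nomura and Kitazawa [8] identified the transition with a singlet-triplet level crossing and obtained a much larger gapped region from rings of up to 30 sites. At low density this boundary was reported to coincide with the line $K_\rho=1$ [9], and a solution for two electrons gave it a parabolic shape [10]. Density matrix renormalization group (DMRG) calculations [11] later found a smaller gapped region, preceded by an extended gapless superconducting phase.

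Here we treat the many electron problem. With $t=1$ and $k_F=\pi n/2$, we find that the spin gap opens at

$$
J_c=2+k_F^2+\left(\frac{7}{\pi^2}-\frac14\right)k_F^4+O(n^5), \tag{2}
$$

whereas $K_\rho$ passes through 1 at

$$
J_1=2+(1-n)k_F^2+O(n^4). \tag{3}
$$

For $n^3\ll J-J_c\ll n$ the singlet-triplet gap is asymptotically

$$
\Delta_s\simeq4\sqrt{\pi n^3(J-J_c)}\;\exp\left[-\frac{\pi^2n\,(1-n/2)}{2(J-J_c)}\right]. \tag{4}
$$

The term $k_F^2$ in (2) confirms the two electron estimate of Ref. [10]. The functional form of (4) was given, without its constants, in Ref. [8]. To our knowledge the third and fourth orders of (2), the separation of the two lines, and the constants in (4) are new.

Equations (2)–(4) are asymptotic expansions, with remainders understood up to logarithms. They rest on diagrammatic perturbation theory and the standard weak coupling renormalization group [12], and we do not claim them as mathematical theorems. The three electron bound state derived at the end is rigorous.

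We first remove the constraint. On the full Fock space consider

$$
H'=-\sum_{|i-j|=1}\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma}(1-n_{j,-\sigma})+J\sum_i\left({\bf S}_i\cdot{\bf S}_{i+1}-\tfrac14 n_in_{i+1}\right). \tag{5}
$$

This is the adjoint of the representation used by Shastry [13], a fermionic analogue of Dyson's spin wave Hamiltonian [14]. Under $H'$ a doubly occupied site can be formed but never vacated. Hence $H'$ is block triangular, and its block without such sites is exactly (1).

The other blocks do not disturb the low lying spectrum. At $J=2$ each diagonal block of $H'+2N$, where $N$ is the electron number, is a sum of nonnegative bond terms. Every bond touching a doubly occupied site contributes 2. The unphysical levels therefore lie far above the Fermi energy.

Although $H'$ is not Hermitian, it is quartic in canonical fermions, so Wick's theorem applies. Its only vertex scatters $(k_1{\uparrow},k_2{\downarrow})$ into $(k_3{\uparrow},k_4{\downarrow})$ with amplitude

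$$
W=2\cos\frac{k_3-k_4}{2}\left[2\cos\frac{k_1+k_2}{2}-J\cos\frac{k_1-k_2}{2}\right]. \tag{6}
$$

At $J=2$ this vanishes whenever an incoming momentum is zero, as in Dyson's theory of magnons. For small momenta and small $\delta=J-2$ it depends only on the incoming lines:

$$
W\simeq U(k_1,k_2)=-2(\delta+k_1k_2). \tag{7}
$$

The dilute model near $J=2$ is thus weakly coupled.

The fate of the spin sector is decided by the backscattering amplitude $g_1$, which takes $(k_F{\uparrow},-k_F{\downarrow})$ to $(-k_F{\uparrow},k_F{\downarrow})$. A gap opens when $g_1$ becomes negative [6,12]. To define $g_1$ through energies, which $H$ and $H'$ share, we take a ring of $L$ sites. We choose the boundary condition so that $N-2$ electrons fill a closed shell and the last two occupy the levels $\pm k_F$. At zero total momentum these form a singlet and a triplet, with $E_s-E_t=2g_1/L$. The zero of $g_1$ is then the level crossing of Ref. [8].

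We next determine which diagrams are needed when $\delta=O(n^2)$. Suppose first that all momenta are of order $k_F$. Each added vertex then brings $k_F^2$ from (7), $k_F^3$ from the loop measure and $k_F^{-4}$ from two propagators. A diagram with $m$ vertices is of order $n^{m+1}$.

Lines with momenta of order 1 can only be particle lines. Subdiagrams made of them act as local vertices for the slow electrons, and they are of two kinds.

A subdiagram entered by two slow electrons is a ladder. Let its total momentum be $P$ and its energy $E$, and put $c=\cos(P/2)$. Each rung is

$$
\int\frac{dp}{2\pi}\,\frac{2\cos p\,(2c-J\cos p)}{E+4c\cos p}
=\left(2c+\frac{JE}{4c}\right)\int\frac{dp}{2\pi}\,\frac{2\cos p}{E+4c\cos p}, \tag{8}
$$

because $\cos p$ integrates to zero. The prefactor is $O(n^2)$, so fast rungs merely multiply $W$ by $1+O(n^2)$.

A subdiagram entered by three slow electrons carries $k_F^2$ from its earliest vertex and $k_F$ from the vertex where the third electron enters. It carries one more $k_F$ because the three outgoing electrons cannot all have zero momentum. The sum of these subdiagrams has no threshold pole, since at $J=2$ the operator $H'+2N$ has no bound state at zero energy. Closing one line in the Fermi sea gives $O(n^5)$, and subdiagrams with more electrons are smaller still. Through order $n^4$ we therefore need only diagrams with at most three vertices.

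It is convenient to expand about

$$
J_0=2/\cos k_F, \tag{9}
$$

which is the exact crossing for $N=2$. At $J_0$ the vertex (6) vanishes for incoming momenta $(k_F,-k_F)$, whatever the outgoing momenta. This removes the first order term and the second order ladder.

The other second order diagram is a particle-hole bubble with zero transfer. It is supported at $p=\pm k_F$ and carries the factor $U(k_F,p)U(p,-k_F)$, which vanishes at both points. The same is true with the full vertex (6), and Hartree insertions do not affect these zeros. Thus $g_1(J_0)$ has no term of order $n^3$, which is why (2) has none.

At third order we measure momenta in units of $k_F$. Then $U(x,y)=-2(1+xy)$, $\xi_p=p^2-1$ and $G_p=(i\omega-\xi_p)^{-1}$. The external frequencies are zero, and each loop is integrated with $dp\,d\omega/(2\pi)^2$.

There are nine skeleton diagrams. In six of them the up line meets the vertices in the order 123 and the down line meets them in some permutation. The orders 123 and 132 begin with the vanishing vertex. The order 321 is a chain of zero transfer bubbles and vanishes as above. The order 213 gives $A$ below, and the orders 231 and 312 each give $B$. Two further diagrams, each equal to $C$, have a closed loop spanning the middle vertex. The last diagram, $D$, is a chain of two closed loops. Explicitly,

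$$
\begin{aligned}
A&=\int U(p,-p)\,U(1,d)\,U(l,-1)\,G_pG_{-p}G_lG_d, &d&=l-p-1,\\
B&=\int U(1,z)\,U(z,-1)\,U(x,y)\,G_z^2G_xG_y, &y&=z+1-x,\\
C&=-\int U(1,l)\,U(p,-1)\,U(p-2,l')\,G_pG_{p-2}G_lG_{l'}, &l'&=l+1-p,\\
D&=\int U(1,l)\,U(l+2,m)\,U(m+2,-1)\,G_lG_{l+2}G_mG_{m+2},
\end{aligned} \tag{10}
$$

and $g_1(J_0)=(A+2B+2C+D)\,k_F^4+O(n^5)$.

These integrals can be done in closed form because the vertices cancel propagators:

$$
U(p,-p)G_pG_{-p}=-(G_p+G_{-p}),\qquad U(p,-1)G_pG_{p-2}=\tfrac12(G_p-G_{p-2}). \tag{11}
$$

After applying (11), and reversing all momenta where necessary, $A$, $B$ and $C$ each contain three lines with $x+y=z+1$. Let $f_p=\theta(1-|p|)$, and define

$$
\Omega=\xi_x+\xi_y-\xi_z=-2(x-1)(y-1),\qquad
\langle F\rangle=\int\frac{dx\,dy}{(2\pi)^2}\left[f_z(1-f_x-f_y)+f_xf_y\right]F. \tag{12}
$$

The frequency integrals turn $G_xG_yG_z$ into the occupation factor in (12) divided by $\Omega$. For $G_xG_yG_z^2$ the divisor is $\Omega^2$. We obtain

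$$
\begin{aligned}
A&=8\left\langle\frac{(1+z)(x-1)}{\Omega}\right\rangle,\qquad
B=8\left\langle\frac{(z^2-1)(1+xy)}{\Omega^2}\right\rangle,\\
C&=-2\left\langle\frac{(1+z)(1+xy-2y)-(1-z)(1+xy)}{\Omega}\right\rangle .
\end{aligned} \tag{13}
$$

Since $1+xy=1+z-\Omega/2$, the denominators cancel in the combination $A+2C=4\langle z\rangle$. At fixed $z$, the first occupation term in (12) integrates over $x$ to a cutoff dependent constant times $f_z$. It drops out because $\int zf_z\,dz=0$. The second term gives

$$
A+2C=-4/\pi^2. \tag{14}
$$

In $D$, the first loop with its outer vertex reduces to $\frac12(f_l-f_{l+2})$, and the second to $-\frac12(f_m-f_{m+2})$. Both integrate to zero, so only the term $-2lm$ of the middle vertex survives:

$$
D=\frac12\left[\int\frac{dl}{2\pi}\,l\,(f_l-f_{l+2})\right]^2=\frac{2}{\pi^2}. \tag{15}
$$

In $B$ we integrate over $x$ at fixed $z$ by partial fractions. For $|z|<1$ the range is the complement of the interval $[-1,2+z]$, and for $-3<z<-1$ it is that interval. With $u=(1+z)/2$ and then $v=u^2$, the two ranges combine into

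$$
\begin{aligned}
2B&=-\frac{8}{\pi^2}\int_{-1}^{1}du\,|u|\left\{\frac{1+u}{2(1-u)}+\left[1+\frac{u}{(1-u)^2}\right]\ln|u|\right\}\\
&=-\frac{4}{\pi^2}\int_0^1dv\left\{\frac{1+v}{1-v}+\left[1+\frac{2v}{(1-v)^2}\right]\ln v\right\}
=\frac{16}{\pi^2}-\frac43 .
\end{aligned} \tag{16}
$$

Adding (14)–(16) gives $g_1(J_0)=(14/\pi^2-4/3)k_F^4$. From (6), $\partial g_1/\partial J=-2+O(n)$. Therefore

$$
J_c=\frac{2}{\cos k_F}+\left(\frac{7}{\pi^2}-\frac23\right)k_F^4+O(n^5), \tag{17}
$$

which is (2).

The finite ring provides a check on the signs and weights in (10). There the integrals become sums in which the levels $\pm k_F$ are empty. The combination $A+2C+D$ then acquires a term $4/(\pi^2N)$, while the lines $x=-1$ and $y=-1$ add $-4/(\pi^2N)$ to $2B$. These cancel, as they must, since the conformal theory allows no $1/L$ shift of the crossing [8].

We now turn to the charge sector. Second order suffices here, but $J$ must be kept general. We restore $k_F$ and write $U_0=U(k_F,-k_F)=-2(\delta-k_F^2)$. The vertices of the ladder and of the $2k_F$ bubble are

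$$
U(p,-p)=U_0+2\xi_p,\qquad U(k_F,l)\,U(l+2k_F,-k_F)=U_0^2-4k_F^2(l+k_F)^2. \tag{18}
$$

Let $\Pi=L^{-1}\sum_{p\ne\pm k_F}(2|\xi_p|)^{-1}$ be the usual Cooper logarithm. In the ladder, the term $2\xi_p$ cancels the denominator and leaves $-U_0\int(1-2f_p)\cos p\,dp/2\pi\simeq nU_0$. The $2k_F$ bubble enters only the forward amplitude $g_2$, with weight $(f_l-f_{l+2k_F})/[4k_F(l+k_F)]$. Hence

$$
g_1=(1+n)U_0-U_0^2\Pi,\qquad g_2=g_1+\tfrac12U_0^2\Pi-nk_F^2 . \tag{19}
$$

The logarithm cancels in the charge coupling $g_\rho=2g_2-g_1$. Scattering at a single Fermi point has amplitude $g_4=U(k_F,k_F)=U_0-4k_F^2$. With $v_F=2k_F$, the standard relations [12] give

$$
g_\rho=(1+n)U_0-2nk_F^2,\qquad
K_\rho^2=\frac{2\pi v_F+g_4-g_\rho}{2\pi v_F+g_4+g_\rho},\qquad
v_\sigma=v_F-\frac{g_4}{2\pi}, \tag{20}
$$

where $v_\sigma$ is the spin velocity.

At $J=2$ this gives $K_\rho^2=1-n/2+O(n^3)$, in agreement with the low density expansion of the exact dressed charge [3]. It also remains close to the DMRG values outside the asymptotic regime. It gives $K_\rho=1.47$ at $n=0.2$, $J=2.5$ and $1.08$ at $n=0.5$, $J=2.6$, where Ref. [11] reports 1.48 and 1.12.

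Setting $g_\rho=0$ yields (3). On the spin gap boundary $U_0=O(n^4)$, so

$$
J_c-J_1=\frac{\pi^2}{4}n^3+O(n^4),\qquad K_\rho(J_c)=1+\frac{n^2}{4}+O(n^3). \tag{21}
$$

Two body scattering vanishes on both lines at leading order and cannot tell them apart. They are separated by the term $-nk_F^2$ in (19), a spin independent attraction induced by the Fermi sea. Its sign shows that pairing correlations become dominant before the gap opens.

The gap itself depends only on $v_\sigma$ and the running coupling $y(L)=g_1/\pi v_\sigma$. We can therefore fix it by comparison with the Gaudin-Yang gas [15], which has dispersion $k^2$ and a constant vertex $U_*<0$. At weak coupling its exact singlet-triplet gap is [16]

$$
\Delta_s\simeq\frac{8}{\pi}\sqrt{k_F^3|U_*|}\;e^{-2\pi k_F/|U_*|}. \tag{22}
$$

For that gas our definitions give $g_1=U_*-U_*^2\Pi$ and $g_4=U_*$. Up to terms that vanish at weak coupling,

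$$
\frac1y=\frac{\pi v_F}{U_*}-\frac12+\pi v_F\Pi . \tag{23}
$$

For the *t-J* model we measure $J$ from the true zero of $g_1$, so that the linear term in (19) is $-2(1+n)(J-J_c)$. The spin velocity is $v_\sigma=(1+n/2)v_F-U_0/2\pi$. Then $1/y$ again has the form (23), with

$$
\frac{1}{U_*}=-\frac{1-n/2+O(n^2)}{2(J-J_c)}. \tag{24}
$$

Inserting this in (22) gives (4). The terms omitted from the exponent are of order $n^3/(J-J_c)$ and $(J-J_c)/n$, and both vanish in the stated range. The factor $1-n/2$ must be kept, since it changes $\Delta_s$ by a finite factor when $J-J_c\sim n^2$.

These results account for the numerical disagreement. At $n=1/6$, Eq. (2) gives $J_c\approx2.07$, well below the value 2.3 of Ref. [5]. At $J=2.2$, however, Eq. (4) gives a gap of only $5\times10^{-4}$, while the level spacing on 120 sites is about 0.03. Correlation functions on such a ring look gapless there. The pair exponent changes at $J_c$ from $1+1/K_\rho$ to $1/K_\rho$ with $K_\rho$ continuous, but only beyond the length $v_\sigma/\Delta_s$. The smooth variation seen in Ref. [5] therefore requires no jump in $K_\rho$.

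Similarly, Ref. [11] defined the boundary by $\Delta_s=10^{-4}$. At $n=0.2$, Eq. (4) reaches this value about $0.1$ above $J_c$, whereas the window (21) has width about $0.02$. At low density, most of the region classified there as a gapless superconductor is a Luther-Emery liquid with a very small gap.

Finally we consider the opposite limit, $n\to0$ at fixed $J>2$. One might expect the gap to approach $E_B$, as it does in the Gaudin-Yang gas. It does not, because the electrons released by breaking a pair bind to other pairs. Three body states of a related model with on-site repulsion and neighbor attraction were studied by Kornilovitch [17]. For (1) the threshold can be found exactly.

Take three electrons with zero total momentum on the infinite chain, at successive distances $d_1,d_2\ge1$. Let $|\alpha\rangle$ and $|\beta\rangle$ be the spin $\frac12$ states in which electrons 1,2 and electrons 2,3, respectively, form a singlet. Choose their phases so that $\langle\alpha|\beta\rangle=\frac12$. With $q=2/J<1$, define

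$$
\chi(d_1,d_2)=q^{d_1}(1-q^{d_2})|\alpha\rangle+q^{d_2}(1-q^{d_1})|\beta\rangle . \tag{25}
$$

Each exponential in (25) solves the free equation with energy $E_{\rm th}=-2-J-4/J$. This is the energy of an electron and a pair at rest, and so it is the bottom of the continuum. Thus $(H-E_{\rm th})\chi$ vanishes except at contacts.

At $d_1=1$ two hops are forbidden and the exchange acts. With $P_{12}$ the singlet projector, this contact contributes

$$
\chi(0,d_2)+\chi(0,d_2+1)-JP_{12}\,\chi(1,d_2)=-\tfrac12E_B\,q^{d_2}|\alpha\rangle , \tag{26}
$$

where $E_B=2(1-q)^2/q$. The contact $d_2=1$ contributes the mirror image, and at $d_1=d_2=1$ the two contributions add. Summing the geometric series,

$$
\langle\chi|(H-E_{\rm th})\chi\rangle=-\frac{E_B}{2}\,(3-q)\,\frac{q^2}{1-q^2}<0 . \tag{27}
$$

The function $\chi$ is not normalizable, but it decays exponentially away from the two axes. Multiplying it by a smooth cutoff in $(d_1+d_2)/R$ changes (27) by $O(1/R)$. For large $R$ this gives a normalizable state below the continuum, so three electrons have a binding energy $E_T>0$ for every $J>2$. For $J\le2$ the bound $H\ge-2N$ excludes any state below the band bottom. The two and three electron thresholds thus coincide.

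Near $J=2$ the residual (26) is weak, and the electron and the pair interact through a contact potential. Its strength is (27) divided by the norm per unit length, $q^2/(1-q^2)$, and so it tends to $-E_B$. The relative kinetic energy is $\frac32k^2$, which gives $E_T\simeq E_B^2/6\simeq(J-2)^4/24$.

Wherever the dilute ground state is a gas of pairs, a triplet can be made by breaking one pair and attaching each of its electrons to another pair. Consequently

$$
\lim_{n\to0}\Delta_s\le E_B-2E_T<E_B . \tag{28}
$$

In summary, the dilute *t-J* chain near its supersymmetric point is exactly equivalent to a weakly coupled Fermi gas. This has allowed us to determine the lower boundary of the Luther-Emery phase through fourth order in the density, together with the gap above it. The superconducting Luttinger liquid exists at all small densities, but its width vanishes as $n^3$. Deep in the dilute paired phase, spin is carried by electrons bound to pairs. The expansion does not address the boundary at high density or the onset of phase separation.
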